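\documentclass[pra,10pt,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Multi-Player and Multi-Choice Quantum Game with Limited Entanglement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the game in which $N$ truckers share a symmetric pure state, use the
same strategy, and try to take $N$ different roads. The protocol of Du
\textit{et al.} superposes $N$ product states and makes this best outcome $N$
times more likely than random choice does. With no more terms than that, we
raise the gain to order $N^{\log_2 e}\approx N^{1.44}$ and remove the worst
outcome at the same time. With $r$ terms, the optimal gain is $r^{\log_2 e}$,
up to logarithmic factors, in a class of states that contains both protocols.
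For an arbitrary symmetric state of Schmidt rank $r$ we prove that the gain is
at most $er^2$. The standard rank bound is exponential in $N$.
\end{abstract}

\maketitle

Game theory describes how the decisions of several parties combine into one
outcome.\cite{vnm} That outcome can be poor even when the parties have no
conflict of interest. Drivers who want to avoid one another, for example, may
fail only because they cannot communicate and all reason in the same way. It
is then natural to ask how much a resource shared in advance can help them,
and how much of it they need.

Entanglement is such a resource. After the two-player quantum games of
Meyer\cite{meyer} and of Eisert \textit{et al.},\cite{ewl} Benjamin and
Hayden\cite{bh} studied games with more players. Du \textit{et al.}\cite{du}
quantized the game of $N$ truckers and $N$ roads. They used an $N$-level
Greenberger--Horne--Zeilinger (GHZ) state with an adjustable phase. One value
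of the phase removes the outcome in which all truckers take the same road.
Another multiplies by $N$ the probability that they all take different roads.
Zabaleta \textit{et al.}\cite{zba} applied a game of this kind to channel
allocation, and Sharif and Heydari\cite{sh} treated the related restaurant
problem for three players. It is also known that the totally antisymmetric
state gives different choices with certainty, as used by Cabello\cite{cabello}
and Yarlagadda.\cite{yar} The symmetric superposition of all permutations does
the same. The latter is the $N$-photon state $\ket{1,\dots,1}$ of linear
optics. Cottier and Chabaud\cite{cc} and Reardon-Smith\cite{rs} recently bounded
the number of coherent states needed to approximate it, and this number is
exponential in $N$.

These protocols lie at two extremes. The GHZ state has Schmidt rank $N$ across
every division of the players into two groups. The perfect states have Schmidt
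rank $\binom{N}{\lfloor N/2\rfloor}$ across an even division. Two questions
remain. The first is whether the factor $N$ is the most that the smaller amount
of entanglement can provide. The second is how the gain grows as more
entanglement is supplied. The usual rank arguments say little about either,
because the probability of the best outcome is exponentially small in this
range.

In this Letter, we address both questions. We begin with four truckers and then
give a protocol for $N$ truckers, which uses $r$ product states and has a gain
of about $r^{\alpha}$, where
\begin{equation}
\alpha=\log_2 e=1.4426\ldots .
\end{equation}
For $r=N$ it improves on Ref.~\cite{du} by a power of $N$. We then prove that
$\alpha$ is the optimal exponent in a class of states containing both
protocols. Finally we prove that no symmetric pure state of Schmidt rank $r$
has a gain above $er^2$, whatever the number of players.

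We keep the rules of Ref.~\cite{du}. The roads form the set
$\mathcal R=\{0,\dots,N-1\}$, with $N\ge2$. Each trucker holds an $N$-level
system, and the joint state is pure and symmetric under interchange of the
truckers. All apply the same unitary $U$ and measure in the basis of roads.
Some restriction of this kind is necessary, since otherwise the roads could
simply be handed out in advance. Independent uniform choices give the best
outcome, in which all roads differ, with probability
$P^C_{best}=N!/N^N$. If the normalized final state $\ket\psi$ has amplitudes
$\psi(j_1,\dots,j_N)$, the gain is
\begin{equation}
G=\frac{P^Q_{best}}{P^C_{best}}=N^N|\psi(0,1,\dots,N-1)|^2 .
\label{gain}
\end{equation}
It is enough to specify $\ket\psi$. The initial state is
$(U^\dagger)^{\otimes N}\ket\psi$, which has the same entanglement, and $U$ may
be the Fourier transform of Ref.~\cite{du}.

We say that $\ket\psi$ has $r$ \textit{branches} if
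\begin{equation}
\ket\psi=\sum_{k=1}^{r}c_k\ket{\phi_k}^{\otimes N}.
\label{branches}
\end{equation}
Its Schmidt rank across every cut is then at most $r$. The protocol of Du
\textit{et al.} has $N$ orthogonal branches and $G=N$. Orthogonal branches
cannot do better. Indeed, discarding one trucker then leaves a mixture of states
$\ket{\phi_k}^{\otimes(N-1)}$. By Maclaurin's inequality, $N-1$ independent and
identically distributed choices are all different with probability at most
$N!/N^{N-1}$, so $G\le N$. We must therefore use branches that overlap.

Consider four truckers first. For $0<\epsilon<1/2$ and signs $s_0,s_1=\pm1$, let
\begin{equation}
\ket{\phi_s}=\sqrt\epsilon\,(s_0\ket0+s_1\ket1)
+\sqrt{\tfrac12-\epsilon}\,(\ket2+\ket3),
\end{equation}
and take $\ket\psi\propto\sum_s s_0s_1\ket{\phi_s}^{\otimes4}$. The sum over
signs cancels every outcome except those in which roads $0$ and $1$ each carry
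an odd number of truckers. The occupations $(1,1)$ of these two roads have
weight $12\epsilon^2(1-2\epsilon)^2$, and half of this belongs to the best
outcome. The occupations $(3,1)$ and $(1,3)$ have weight $4\epsilon^4$ each.
Hence
\begin{equation}
P^Q_{best}=\frac{3(1-2\epsilon)^2}{6(1-2\epsilon)^2+4\epsilon^2}.
\end{equation}
This is $3/7$ at $\epsilon=1/4$ and tends to $1/2$ as $\epsilon\to0$. The GHZ
protocol, which also has four branches, gives $3/8$.

For $N$ truckers we mark the first $m$ roads, where $1\le m\le N-1$. Let
$\ket v=\sum_j\sqrt{p_j}\ket j$, with $p_j=\epsilon<1/m$ on a marked road and
$p_j=(1-m\epsilon)/(N-m)$ on the others. For $s\in\{\pm1\}^m$ let
$Z_s=\mathrm{diag}(s_0,\dots,s_{m-1},1,\dots,1)$. We take
\begin{equation}
\ket\psi\propto\sum_{s}s_0\cdots s_{m-1}\,(Z_s\ket v)^{\otimes N},
\label{protocol}
\end{equation}
which has $2^m$ branches. The sign sum is borrowed from the formulas of
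Fischer\cite{fischer} and Glynn,\cite{glynn} which correspond to $m=N-1$. The
use of a small amplitude is the familiar approximation of a single photon by an
odd cat state.\cite{ma}

Let $n_j$ be the number of truckers on road $j$. The outcomes of
Eq.~(\ref{protocol}) are distributed as $N$ independent draws from $p$,
conditioned on $n_0,\dots,n_{m-1}$ all being odd. For $m\ge2$ at least two roads
are used, so the worst outcome never occurs. Before conditioning, a pattern
$(n_0,\dots,n_{m-1})$ with sum $n$ has probability
\begin{equation}
\frac{N!}{(N-n)!}(1-m\epsilon)^{N-n}\prod_{j<m}\frac{\epsilon^{n_j}}{n_j!}.
\end{equation}
Its ratio to that of $(1,\dots,1)$ is at most $\prod_j x^{n_j-1}/n_j!$, where
$x=N\epsilon/(1-m\epsilon)$. Summing over odd $n_j$, we see that the pattern
$(1,\dots,1)$ has conditional probability at least $(x/\sinh x)^m$. Given this
pattern, the other $N-m$ truckers choose uniformly among the unmarked roads.
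They all differ with probability $(N-m)!/(N-m)^{N-m}$. Dividing by
$P^C_{best}$ gives
\begin{equation}
G\ge\Big(\frac{x}{\sinh x}\Big)^m\prod_{n=N-m}^{N-1}\Big(1+\frac1n\Big)^n .
\label{product}
\end{equation}
Since $(1+1/n)^{n+1/2}>e$, every sufficiently small $\epsilon$ gives
$G>e^m\sqrt{1-m/N}$.

Each marked road thus doubles the number of branches and multiplies the gain by
nearly $e$. If $r$ branches are allowed, with $2\le r\le2^{N-1}$, we choose
$m=\lfloor\log_2r\rfloor$. As $1-m/N\ge1/(m+1)$, we obtain
\begin{equation}
G>\frac{r^{\alpha}}{e\sqrt{1+\log_2 r}} .
\label{lower}
\end{equation}
For $r=N$ we have $m\le N/2$, and therefore
\begin{equation}
G>\frac{N^{\alpha}}{e\sqrt2},\qquad P^Q_{worst}=0\quad(N\ge4).
\label{lowerN}
\end{equation}
The improvement over $G=N$ is not only asymptotic. For $N\ge8$ we have $m\ge3$
and $N-m\ge5$, so each factor in the product in Eq.~(\ref{product}) exceeds
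$2.48$, and $2.48^m>2^{m+1}-1\ge N$. Across every cut, neither the Schmidt rank
nor the entanglement entropy of this state exceeds that of the GHZ state.

We now ask whether a better pattern of phases could raise the exponent. Call a
state \textit{in-phase} if it is a nonzero vector of the form
\begin{equation}
\ket\psi\propto\sum_{k=1}^r q_k\,(\det Z_k)^{-1}(Z_k\ket v)^{\otimes N}.
\label{inphase}
\end{equation}
Here $q$ is a probability vector, $\ket v$ is any unit vector, and the
$Z_k=\mathrm{diag}(z_{k0},\dots,z_{k,N-1})$ are any diagonal unitaries. In words,
the branches differ only by phases, and they all add constructively on the best
outcome. Equation~(\ref{protocol}) has this form. So does the final state of
Ref.~\cite{du} with $G=N$, for which $\ket v$ is uniform and
$z_{kj}=e^{2\pi ikj/N}$. More generally, one may give each road a charge in an
abelian group of order $r$ and project $\ket v^{\otimes N}$ on the total charge
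of the best outcome. We shall prove that every in-phase state with $r$ branches
satisfies
\begin{equation}
G\le\tfrac52\,r^{\alpha}(1+\ln r)^{\alpha-1}.
\label{upper1}
\end{equation}
Together with Eq.~(\ref{lower}), this determines the optimum in this class up
to logarithmic factors for all $2\le r\le2^{N-1}$.

We write $H$ for the von Neumann entropy and $D$ for the relative entropy, with
natural logarithms. We use the standard facts that $D$ is jointly convex and
does not increase under quantum channels.\cite{lindblad} The first step is to
bound $\ln G$ by a sum of entropy differences.

Put $p_j=|\langle j|v\rangle|^2$. We may assume that all $p_j>0$, since
otherwise $G=0$. On an auxiliary space $\mathbb C^r$ define
$\ket q=\sum_k\sqrt{q_k}\ket k$ and the commuting unitaries
$W_j=\mathrm{diag}(z_{1j},\dots,z_{rj})$. For $T\subseteq\mathcal R$ let
$W_T=\prod_{j\in T}W_j$ and $\ket{q_T}=W_T\ket q$. The right side of
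Eq.~(\ref{inphase}) has amplitudes
$\bra{q_{\mathcal R}}W_{j_1}\cdots W_{j_N}\ket q\prod_l\langle j_l|v\rangle$.
Its squared norm is therefore
$\bra{q_{\mathcal R}}\lambda_N\ket{q_{\mathcal R}}$, where
\begin{equation}
\lambda_0=\ket q\bra q,\qquad
\lambda_{a+1}=\sum_jp_jW_j\lambda_aW_j^\dagger .
\end{equation}
It follows that
\begin{equation}
\ln G=\sum_j\ln(Np_j)-\ln\bra{q_{\mathcal R}}\lambda_N\ket{q_{\mathcal R}} .
\label{lnG}
\end{equation}

Let $\mu_a$ be the average of $\ket{q_T}\bra{q_T}$ over all sets $T$ of size
$a$. For $a<N$, let $\mu_a^j$ be the average over those that do not contain $j$.
Then $\mu_a=\frac1N\sum_j\mu_a^j$ and
$\mu_{a+1}=\frac1N\sum_jW_j\mu_a^jW_j^\dagger$. Define
\begin{equation}
I_a=\frac1N\sum_jD(\mu_a^j\|\mu_a)=H(\mu_a)-\frac1N\sum_jH(\mu_a^j).
\end{equation}
Consider the states $\frac1N\sum_j\ket j\bra j\otimes\mu_a^j$ and
$\sum_jp_j\ket j\bra j\otimes\lambda_a$. Applying $W_j$ controlled on $j$, and
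then discarding $j$, turns them into $\mu_{a+1}$ and $\lambda_{a+1}$. Hence
\begin{equation}
D(\mu_{a+1}\|\lambda_{a+1})\le D(\mu_a\|\lambda_a)+I_a-\frac1N\sum_j\ln(Np_j).
\end{equation}
We have $\mu_0=\lambda_0$ and $\mu_N=\ket{q_{\mathcal R}}\bra{q_{\mathcal R}}$.
By concavity of the logarithm,
$-\ln\bra{q_{\mathcal R}}\lambda_N\ket{q_{\mathcal R}}\le D(\mu_N\|\lambda_N)$.
Summing over $a$ and using Eq.~(\ref{lnG}), we find
\begin{equation}
\ln G\le\sum_{a=0}^{N-1}I_a .
\label{sumI}
\end{equation}

A symmetry folds this sum in half. For $B\subseteq\mathcal R$, let $J_B$ be
complex conjugation followed by $W_B$. This antiunitary maps $\ket{q_T}$ to
$\ket{q_{B\setminus T}}$ whenever $T\subseteq B$. Taking $B=\mathcal R$ and
$B=\mathcal R\setminus j$ gives $H(\mu_a)=H(\mu_{N-a})$ and
$H(\mu_a^j)=H(\mu_{N-1-a}^j)$. Thus
\begin{equation}
I_{N-1-a}=I_a+H(\mu_{a+1})-H(\mu_a).
\end{equation}
Write $\beta_n(a;\tau)=\binom na\tau^a(1-\tau)^{n-a}$, and let $K$ be binomial
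with parameters $N$ and $1/2$. The weights
\begin{equation}
w_a=N\int_0^{1/2}\beta_{N-1}(a;\tau)\,d\tau=\Pr(K>a)
\end{equation}
satisfy $w_a+w_{N-1-a}=1$. Therefore
\begin{align}
\sum_aI_a&=\sum_aw_a(I_a+I_{N-1-a})\nonumber\\
&=2\sum_aw_aI_a+\E\,H(\mu_K)\nonumber\\
&\le2\sum_aw_aI_a+\ln r .
\label{fold}
\end{align}

To bound the remaining sum we need an inequality between skew divergences, the
quantities studied by Audenaert.\cite{aud} For two states $\rho,\rho'$ put
$\Delta=\rho'-\rho$, $\rho_u=\rho+u\Delta$, and
$\Gamma(\tau)=D(\rho\|\rho_\tau)+D(\rho'\|\rho_{1-\tau})$. We claim that
\begin{equation}
\Gamma(\tau)\le\Gamma(\tfrac12)\log_2\frac1{1-\tau},
\qquad0\le\tau\le\tfrac12 .
\label{skew}
\end{equation}
To prove it, work on the support of $\rho+\rho'$ and let $F(u)=H(\rho_u)$. For
$0<u<1$,
\begin{equation}
-F''(u)=\int_0^\infty\tr\big[\Delta\,\Lambda_{u,x}^{-1}(\Delta)\big]
\frac{dx}{1+x},
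\end{equation}
where $\Lambda_{u,x}(Y)=\rho_uY+xY\rho_u$. Indeed, in an eigenbasis of $\rho_u$
with eigenvalues $y_i$, both sides equal
$\sum_{ij}|\Delta_{ij}|^2(\ln y_i-\ln y_j)/(y_i-y_j)$. The operator
$\Lambda_{u,x}$ is affine in $u$ and positive semidefinite for $0\le u\le1$. It
can thus be written as
$\Lambda_{1/2,x}^{1/2}[1+(1-2u)C_x]\Lambda_{1/2,x}^{1/2}$, with $C_x$ Hermitian
and $\|C_x\|\le1$. The spectral theorem now gives a positive measure $\eta$ on
$[-1,1]$, independent of $u$, such that
\begin{equation}
-F''(u)=\int\frac{d\eta(c)}{1+(1-2u)c}.
\end{equation}
Since $D(\rho\|\rho_\tau)=F(\tau)-F(0)-\tau F'(\tau)$, and similarly for
$\rho'$, we have $\Gamma'(\tau)=-\tau[F''(\tau)+F''(1-\tau)]$. With
$s=1-2\tau$ this reads
\begin{equation}
(1-\tau)\Gamma'(\tau)=\frac12\int\frac{1-s^2}{1-s^2c^2}\,d\eta(c).
\end{equation}
The right side is nondecreasing in $\tau$ on $(0,1/2]$. So $\Gamma$ is a convex
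function of $-\ln(1-\tau)$. It tends to $0$ as $\tau\to0$, because
$\Gamma(\tau)\le-2\ln(1-\tau)$. This proves Eq.~(\ref{skew}).

We apply it after attaching a counter, with values modulo $N+1$, that records
the size of $T$. Let $V_j$ act as $W_j$ and add one to the counter. For
$B\subseteq\mathcal R$ let
\begin{equation}
\nu_B=2^{-|B|}\sum_{T\subseteq B}\ket{q_T}\bra{q_T}\otimes
\big|\,|T|\,\big\rangle\big\langle\,|T|\,\big| .
\end{equation}
For $j\notin B$ put $\nu_B'=V_j\nu_BV_j^\dagger$, so that
$\nu_{B\cup j}=(\nu_B+\nu'_B)/2$. Put also
\begin{equation}
d(B,j)=H(\nu_{B\cup j})-H(\nu_B)=\tfrac12\Gamma(\tfrac12),
\end{equation}
where $\Gamma$ refers to the pair $\nu_B,\nu'_B$. Adding another road $i$ to $B$
applies the same channel, $\rho\mapsto(\rho+V_i\rho V_i^\dagger)/2$, to both
states. Hence $d(B,j)$ cannot increase when $B$ grows. This is the usual
monotonicity of the entropy increments of a random walk.\cite{kv}

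The map $J_{B\cup j}$, combined with the reflection $n\mapsto|B|+1-n$ of the
counter, exchanges $\nu_B$ and $\nu'_B$. The two terms of $\Gamma$ are therefore
equal, and Eq.~(\ref{skew}) gives
\begin{equation}
D\big(\nu_B\|(1-\tau)\nu_B+\tau\nu'_B\big)\le f(2\tau)\,d(B,j),
\label{pair}
\end{equation}
where $f(\theta)=-\log_2(1-\theta/2)$. Now let $B$ contain each road other than
$j$ independently with probability $2\tau$. A uniformly chosen subset of $B$
then contains each of these roads independently with probability $\tau$. The two
arguments of $D$ in Eq.~(\ref{pair}) thus average to
$\bigoplus_a\beta_{N-1}(a;\tau)\mu_a^j$ and $\bigoplus_a\beta_N(a;\tau)\mu_a$.
We use joint convexity and drop the nonnegative relative entropy of the two
binomial laws. This gives
\begin{equation}
\sum_a\beta_{N-1}(a;\tau)D(\mu_a^j\|\mu_a)\le f(2\tau)\,\E\,d(B,j).
\label{avg}
\end{equation}
Let $h(\theta)=\E\,H(\nu_B)$, where now $B$ contains every road independently
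with probability $\theta$. Its derivative is
$h'(\theta)=\sum_j\E\,d(B\setminus j,j)$, which is nonincreasing in $\theta$.
Summing Eq.~(\ref{avg}) over $j$ and integrating over $\tau$, we get
\begin{equation}
2\sum_aw_aI_a\le\int_0^1f(\theta)h'(\theta)\,d\theta .
\label{integral}
\end{equation}
The exponent $\alpha$ enters through $\int_0^1f(\theta)\,d\theta=\alpha-1$.

It remains to separate the entropy of the counter. Write $h=h_0+h_1$, where
$h_0$ is the average entropy of the counter alone. As $\nu_B$ is block diagonal
with blocks of size $r$, we have $0\le h_1\le\ln r$. When $|B|$ grows from $b$ to
$b+1$, the entropy of the counter grows by the mutual information between one
of $b+1$ fair bits and their sum $K'$. Classical relative entropy is bounded by
the $\chi^2$ divergence, so this information is at most
$\E[2K'/(b+1)-1]^2=1/(b+1)$. We shall use, here and once more below, the
elementary identity
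\begin{equation}
\sum_{n}\frac{\beta_{N-1}(n;\theta)}{n+1}
=\frac{1-(1-\theta)^N}{N\theta}\le\frac1{N\theta}.
\label{binom}
\end{equation}
It shows that $h_0'(\theta)\le1/\theta$.

Set $\ell=1+\ln r$ and $\gamma(\theta)=\kappa\min(1,\ell\theta)$, with
$\kappa=(\alpha-1)2\ell/(2\ell-1)$. The function $f-\gamma$ is convex, vanishes
at $0$, and has integral zero. It is therefore nonpositive up to some point and
nonnegative after it. Since $h'$ is nonincreasing, $\int(f-\gamma)h'\le0$.
Integration by parts gives $\int\gamma h_1'\le\kappa\ln r$, while
$\int\gamma h_0'\le\int\gamma/\theta=\kappa(1+\ln\ell)$. Using
$\ln\ell\le\ell-1$, we conclude that
\begin{equation}
\int_0^1fh'\le\kappa(\ell+\ln\ell)\le(\alpha-1)(\ell+1+\ln\ell).
\end{equation}
Together with Eqs.~(\ref{sumI}), (\ref{fold}) and (\ref{integral}), this gives
$\ln G\le\alpha\ln r+(\alpha-1)(2+\ln\ell)$. As $e^{2(\alpha-1)}<5/2$,
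Eq.~(\ref{upper1}) follows.

We turn to states without any special form. Let $\ket\psi$ be any normalized
symmetric state whose Schmidt rank across every cut is at most $r$. This covers
all states of Eq.~(\ref{branches}) and their limits. The probability
$P^Q_{best}$ is the fidelity of $\ket\psi$ with the symmetric superposition of
all permutations, which has $\binom N{\lfloor N/2\rfloor}$ equal Schmidt
coefficients. The standard rank argument, of the kind used in
Refs.~\cite{cc,rs}, therefore gives
$P^Q_{best}\le r/\binom N{\lfloor N/2\rfloor}$. This still allows a gain of
order $r(e/2)^N$. We shall prove that in fact
\begin{equation}
G\le e\,r^2 .
\label{upper2}
\end{equation}
The idea is to pass continuously from the amplitude of the best outcome to the
norm of the whole state, by releasing the roads one at a time.

Assume $G>0$. For $S\subseteq\mathcal R$ and integers $a,b\ge0$ with
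$a+b+|S|=N$, define the $N^a\times N^b$ matrix
\begin{equation}
M_{abS}(x,y)=N^{-(a+b)/2}\,\psi(x,S,y).
\end{equation}
Here $x\in\mathcal R^a$, $y\in\mathcal R^b$, and the middle arguments list the
elements of $S$. Their order is irrelevant by symmetry. Each of these matrices
contains a multiple of $\psi(0,\dots,N-1)$ as an entry, so none is zero. With
$\|\cdot\|$ the Hilbert--Schmidt norm,
\begin{equation}
\|M_{00\mathcal R}\|^2=GN^{-N},\qquad\|M_{a,N-a,\emptyset}\|^2=N^{-N}.
\label{ends}
\end{equation}
All the $M_{abS}$ with a given $a$ have their columns in the range of
$M_{a,N-a,\emptyset}$. Call this space $\mathcal H_a$. Likewise, all the
$M_{abS}^\dagger$ with a given $b$ have their columns in the range
$\mathcal H'_b$ of $M_{N-b,b,\emptyset}^\dagger$. These spaces have dimension at
most $r$.

Choose density matrices $\rho_a$ and $\sigma_b$ with supports exactly
$\mathcal H_a$ and $\mathcal H'_b$. Taking inverses on the supports, put
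\begin{equation}
X_{abS}=\rho_a^{-1/2}M_{abS}\,\sigma_b^{-1/2},
\end{equation}
and write $\hat X=X/\|X\|$. For $0<t<1$, let each road independently stay in $S$
with probability $1-t$, and otherwise be counted in $a$ or in $b$ with equal
probabilities. The resulting law is
\begin{equation}
P_t(a,b,S)=\binom{a+b}a\Big(\frac t2\Big)^{a+b}(1-t)^{|S|}.
\end{equation}
We study the function
\begin{equation}
\Phi(t)=\min_{\{\rho_a\},\{\sigma_b\}}\sum_{a,b,S}P_t(a,b,S)\ln\|X_{abS}\|^2 .
\label{Phi}
\end{equation}
The minimum exists. Indeed, $\|X_{abS}\|\ge\|M_{abS}\|$ always, and some
$\|X_{abS}\|$ diverges if an eigenvalue of one of the density matrices tends to
zero on its support. Moreover, $\Phi$ is a finite concave function of the
positive weights $P_t$, so it is continuous on $(0,1)$. Maximally mixed
$\rho_a,\sigma_b$ give $\|X_{abS}\|\le r\|M_{abS}\|$. By Eq.~(\ref{ends}),
\begin{equation}
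\begin{aligned}
\liminf_{t\to0}\Phi(t)&\ge\ln(GN^{-N}),\\
\limsup_{t\to1}\Phi(t)&\le\ln(r^2N^{-N}).
\end{aligned}
\label{limits}
\end{equation}
To obtain Eq.~(\ref{upper2}), it is enough to show that $\Phi(t)+t$ is
nondecreasing.

Fix $t$ and take minimizing density matrices. Varying them at fixed trace gives
\begin{equation}
\begin{aligned}
\sum_{b,S}P_t(a,b,S)\,\hat X_{abS}\hat X_{abS}^\dagger&=P_t(a)\,\rho_a,\\
\sum_{a,S}P_t(a,b,S)\,\hat X_{abS}^\dagger\hat X_{abS}&=P_t(b)\,\sigma_b.
\end{aligned}
\label{stationary}
\end{equation}
The Lagrange multipliers $P_t(a)$ and $P_t(b)$ are the marginal probabilities,
as one sees by taking traces. Let $A_i=\sqrt N\,(I\otimes\bra i)$ contract the
last tensor factor with road $i$, so that $\sum_iA_i^\dagger A_i=NI$. For
$a,b<N$ define
\begin{equation}
L_{ai}=\rho_a^{-1/2}A_i\,\rho_{a+1}^{1/2},\qquad
R_{bi}=\sigma_{b+1}^{1/2}A_i^\dagger\,\sigma_b^{-1/2}.
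\end{equation}
Then $\sum_i\tr(L_{ai}^\dagger\rho_aL_{ai})\le N$ and
$\sum_i\tr(R_{bi}\sigma_bR_{bi}^\dagger)\le N$. Inserting
Eq.~(\ref{stationary}), we obtain
\begin{equation}
\begin{aligned}
\sum_{a<N}\sum_{b,S,i}P_t(a,b,S)\|\hat X_{abS}^\dagger L_{ai}\|^2&\le N,\\
\sum_{b<N}\sum_{a,S,i}P_t(a,b,S)\|R_{bi}\hat X_{abS}^\dagger\|^2&\le N.
\end{aligned}
\label{budget}
\end{equation}
In these sums $i$ runs over all roads, both inside and outside $S$.

Call $(a,b,S,i)$ a \textit{move} if $i\in S$. For a given move write
$Y=X_{abS}$, $X_1=X_{a+1,b,S\setminus i}$, $X_2=X_{a,b+1,S\setminus i}$,
$L=L_{ai}$ and $R=R_{bi}$. By the symmetry of $\psi$,
\begin{equation}
Y=LX_1=X_2R .
\end{equation}
We are interested in the ratio $g=\|Y\|^2/(\|X_1\|\,\|X_2\|)$. The number
$\|Y\|^2$ can be written in three ways, as $\tr(Y^\dagger LX_1)$,
$\tr(X_2RY^\dagger)$ and $\tr(X_2^\dagger LX_1R^\dagger)$. The Cauchy--Schwarz
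inequality, applied to the first two and then to the third, gives
\begin{equation}
\|\hat Y^\dagger L\|\,\|R\hat Y^\dagger\|\ge g,\qquad
\|\hat X_2^\dagger L\|\,\|R\hat X_1^\dagger\|\ge g .
\label{cs}
\end{equation}
The squares of these four norms all occur in Eq.~(\ref{budget}), and different
moves use different terms. The first two have the weight $P=P_t(a,b,S)$. With
$n=a+b$, the other two have the weights $P_t(a,b+1,S\setminus i)$ and
$P_t(a+1,b,S\setminus i)$, whose geometric mean is
\begin{equation}
\frac{Pt}{1-t}\,\frac{n+1}{2\sqrt{(a+1)(b+1)}}
\ge\frac{Pt}{1-t}\,\frac{n+1}{n+2}.
\end{equation}
We add the two inequalities (\ref{budget}) and apply the inequality of the
arithmetic and geometric means to each pair in Eq.~(\ref{cs}). The result is
\begin{equation}
\sum_{\rm moves}\frac{P}{N(1-t)}\,g\,\Big(1-\frac t{n+2}\Big)\le1 .
\end{equation}
The weights $P/[N(1-t)]$ form a probability distribution on the moves, under
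which $n$ has the law $\beta_{N-1}(n;t)$. Jensen's inequality and
Eq.~(\ref{binom}) now yield
\begin{equation}
\E\ln g\le-\E\ln\Big(1-\frac t{n+2}\Big)\le\E\frac t{n+1}\le\frac1N .
\end{equation}

Differentiate the sum in Eq.~(\ref{Phi}) with respect to $t$, keeping the
density matrices fixed. Each road leaves $S$ at the rate $1/(1-t)$, so the
derivative is
\begin{equation}
\sum_{\rm moves}\frac P{1-t}\ln\frac{\|X_1\|\,\|X_2\|}{\|Y\|^2}
=-N\,\E\ln g\ge-1 .
\end{equation}
The same density matrices are admissible at $t-\delta$. Hence
$\Phi(t-\delta)\le\Phi(t)+\delta+o(\delta)$ as $\delta\downarrow0$, at every
$t\in(0,1)$. The continuous function $\Phi(t)+t$ thus has a nonnegative lower
left derivative everywhere, and so it is nondecreasing. By Eq.~(\ref{limits}),
$\ln G\le1+2\ln r$, which is Eq.~(\ref{upper2}).

To conclude, the factor $N$ found by Du \textit{et al.} is optimal for
orthogonal branches, but not for the amount of entanglement they use. With at
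most $N$ overlapping branches, the truckers obtain a gain of order
$N^{\log_2e}$ and never all take the same road. With $r$ branches, the optimal
gain of in-phase states is $r^{\log_2e}$ up to logarithmic factors. No symmetric
pure state of Schmidt rank $r$ has a gain above $er^2$. In particular, a
polynomial Schmidt rank gives only a polynomial gain, and an exponential gain
requires an exponential Schmidt rank.

One gap remains. For arbitrary symmetric states we have shown that the optimal
exponent lies between $\log_2e$ and $2$, but we have not determined it. Our
proof of the sharp exponent uses the unitaries $W_j$ and the positive weights
$q_k$, which a general state does not provide. We conjecture that $\log_2e$ is
the answer in general. Also, as in Ref.~\cite{du}, we have assumed that all
truckers follow the common strategy. Whether a single trucker could profit by
deviating depends on the payoffs of the intermediate outcomes, which we have not
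specified.

\end{document}
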